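\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\ee{\mathbf{e}}
\def\1{\mathbf{1}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\Im{\operatorname{Im}}
\def\var{\operatorname{Var}}
\def\tod{\to_{\rm d}}
\def\eqd{=_{\rm d}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Limit laws of additive functionals \\ of reversible Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
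We study which laws $Z$ can arise as limits of additive functionals of a stationary reversible Markov process under a normalization that varies regularly with index $0<H<1$. No mixing or irreducibility is assumed. In continuous time no moments are assumed, and in discrete time we only need the sum of squares to be negligible. We show that $Z$ always has a Mittag-Leffler variable of index $H$ as an independent factor and that, unless $Z=0$,
$$1-H\le \P(Z>0\,|\,Z\neq0)\le H.$$
For each $H\ge1/2$ both bounds are attained, and we find all laws attaining them. It follows that the smallest index at which a strictly stable law with positivity parameter $0<\rho<1$ occurs is $\max(\rho,1-\rho)$. Finally, we determine all limits of the standardized sums of reversible chains in the case $\var(S_n)=n\ell(n)$, with $\ell\to\infty$ slowly varying, considered by Zhao et al.\ (2010). They are exactly the variance mixtures of normal laws with variance at most one, and each is produced by a bounded function of an ergodic chain.
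\end{abstract}

\section{Introduction}

This paper is concerned with the additive functionals
\begin{equation}\label{S}
S_t=\int_0^t f(\xi_s)\,\d s\quad(t\ge0)\qquad\text{or}\qquad S_n=\sum_{k=1}^n f(\xi_k)\quad(n=1,2,\dots)
\end{equation}
of a stationary reversible Markov process $\{\xi_t\}$, in continuous or discrete time, with a general state space and marginal law $\pi$. We suppose that
\begin{equation}\label{lim}
S_t/a(t)\ \tod\ Z\qquad(t\to\infty),
\end{equation}
where $a>0$ is regularly varying with index $H\in(0,1)$, and we ask what the law of $Z$ can be. We write $\tod$, $\to_p$ and $\eqd$ for convergence in distribution, convergence in probability and equality in distribution. In discrete time we also require
\begin{equation}\label{neg}
a(n)^{-2}\sum_{k=1}^n f(\xi_k)^2\ \to_p\ 0.
\end{equation}
This holds whenever $f\in L^2(\pi)$ and $a(n)^2/n\to\infty$.

The classical case is that of Kipnis and Varadhan (1986): if the chain is ergodic and $\sigma_n^2:=\var(S_n)$ grows linearly, then the limit is normal. Brown et al.\ (2026) proved that for irreducible aperiodic chains and integrable $f$, tightness of $S_n/\sqrt n$ already implies a normal limit. Less is known for other normalizations. Zhao et al.\ (2010) took up the case $\sigma_n^2=n\ell(n)$ with $\ell$ slowly varying, and found that $S_n/\sigma_n$ may converge to a normal law that is not standard. Longla et al.\ (2012) showed that in this case the limit is normal if the chain is irreducible and aperiodic, or if the convergence holds conditionally on the initial state with a non-random limit law. See also Peligrad and Utev (2022) on the invariance principle, Bradley (2025) on non-normal limits along subsequences, and Deligiannidis et al.\ (2015) on spectral conditions for the regular variation of $\sigma_n^2$. Under strong mixing, limit laws are stable (Ibragimov and Linnik, 1971, Ch.~18). These results identify $Z$ only under additional hypotheses. They leave open which laws occur in general, even when $\sigma_n^2=n\ell(n)$. For $H>1/2$ we know of no earlier description of the restrictions that reversibility alone puts on $Z$.

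Our results are the following. Let $\LL_H$ be the class of limit laws in (\ref{lim}). Theorem \ref{main} (Sec.~2) states that every $Z\in\LL_H$ factorizes as
\begin{equation}\label{fact0}
Z\ \eqd\ M_H\,B,
\end{equation}
where $M_H$ has the Mittag-Leffler law of index $H$ and $B$ is an independent real variable. It also gives a family of inequalities for the Stieltjes transform of $B$.

In Sec.~3 these inequalities are turned into statements about $Z$. Let $N$ be standard normal, and let $Z_H$ be the strictly $(1/H)$-stable variable whose L\'evy measure has no positive part. Then:
\begin{description}
\item[{\rm (i)}] for $H<1/2$, the only limit is $Z=0$;
\item[{\rm (ii)}] for $H=1/2$, the limits are exactly the mixtures $\sqrt V N$ with $V\ge0$;
\item[{\rm (iii)}] for $1/2<H<1$, every nonzero limit satisfies $1-H\le\P(Z>0\,|\,Z\ne0)\le H$;
\item[{\rm (iv)}] the limits attaining a bound in (iii) are exactly the nonzero laws $\pm V^HZ_H$ with $V\ge0$.
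\end{description}
For strictly stable L\'evy processes of index $1/H$, the bound (iii) is the familiar restriction on the positivity parameter (Zolotarev, 1986). Here it holds for limits that need not be infinitely divisible and may have dependent increments, such as the Hermite processes. We also deduce that $Z$ has a real analytic density away from the origin, that its tails are no lighter than $\exp(-C|x|^{1/(1-H)})$, and that a strictly stable law with $\rho=\P(Z>0)\in(0,1)$ first appears at $H=\max(\rho,1-\rho)$.

Section 4 returns to the setting of Zhao et al.\ (2010). Theorem \ref{real} constructs, for any $V\ge 0$ and any nondecreasing unbounded slowly varying $\ell$, an ergodic reversible chain and a bounded $f$ with $S_n/\sqrt{n\ell(n)}\tod\sqrt VN$. Together with (ii), this shows that the limits of $S_n/\sigma_n$ are exactly the laws $\sqrt VN$ with $\E V\le1$ (Corollary \ref{zwv}).

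The proofs in Secs.~2 and 3 are based on the resolvent of the Feynman--Kac operator. It is an old idea that self-adjointness makes such a resolvent a Stieltjes transform in one parameter, and so produces mixtures of exponential laws. See Keilson (1979) for passage times, Avellaneda and Majda (1991) for effective diffusivity, and Rogers (1983) and Kwa\'snicki (2019) for L\'evy processes with completely monotone jumps. Characteristic functions at a geometric time are also the main tool of Brown et al.\ (2026). We let the Laplace and Fourier variables be complex simultaneously. In the limit, scaling ties the two variables together, and this gives the restrictions on $Z$.

The description of $\LL_H$ is complete for $H\le1/2$. For $H>1/2$ it is complete only in the extremal case (iv), and we do not claim that the conditions of Theorem \ref{main} are sufficient in general. We also leave open whether (\ref{neg}) can be dropped.

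Throughout, $\ee$ is a standard exponential variable, $\C_+$ is the open upper half-plane, and complex powers take their principal values. In products such as $M_HB$, $\ee^HZ$ or $\sqrt VN$ the factors are independent. The letter $C$ denotes positive constants that need not be the same at each occurrence.

\section{Factorization of the limit law}

In discrete time, reversibility means that the transition operator $P$ is self-adjoint on $L^2(\pi)$. In continuous time we assume that $\{\xi_t\}$ is jointly measurable and that its transition semigroup on $L^2(\pi)$ is $\e^{-tK}$, with $K\ge0$ self-adjoint. The function $f$ is real and measurable. In continuous time we assume $\int_0^t|f(\xi_s)|\d s<\infty$ a.s.\ for every $t$, so that $S_t$ is defined. Ergodicity is not assumed.

\begin{defn}
Let $0<H<1$. Write $Z\in\LL_H$ if (\ref{lim}) holds for some such $\{\xi_t\}$ and $f$ and some regularly varying $a$ of index $H$, and if in the discrete-time case (\ref{neg}) holds as well.
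\end{defn}

The Mittag-Leffler variable is $M_H:=T^{-H}$, where $T>0$ is stable with $\E\e^{-uT}=\e^{-u^H}$. It has a positive density on $(0,\infty)$, and
\begin{equation}\label{ML}
\E M_H^{\i s}=\frac{\Gamma(1+\i s)}{\Gamma(1+\i Hs)}\quad(s\in\R),\qquad
-\log\P(M_H>x)\sim(1-H)H^{\frac H{1-H}}x^{\frac1{1-H}}\quad(x\to\infty);
\end{equation}
see Zolotarev (1986). The first relation gives $\ee\eqd\ee^HM_H$.

\begin{thm}\label{main}
Let $0<H<1$ and $Z\in\LL_H$. Then there is a real random variable $B$ such that
\begin{equation}\label{fact}
Z\eqd M_HB,\qquad\text{equivalently,}\qquad \ee^HZ\eqd\ee B.
\end{equation}
Moreover, the function $g(w):=\E(1-wB)^{-1}$, $w\in\C_+$, satisfies
\begin{equation}\label{angle}
\Im\Big[\e^{\i\sigma}\,g\big(r\e^{\i(H\sigma+(1-H)\tau)}\big)\Big]\ \ge\ 0
\end{equation}
for all $r>0$ and all $\sigma,\tau\in[0,\pi]$ with $0<H\sigma+(1-H)\tau<\pi$.
\end{thm}

\begin{rem}\label{cancel}{\rm
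The two relations in (\ref{fact}) are equivalent because the factor $\ee^H$ can be cancelled: if $\ee^HY\eqd\ee^HY'$, then $Y\eqd Y'$. Indeed,
$$\E\big[|\ee^HY|^{\i s};\,\pm Y>0\big]=\Gamma(1+\i Hs)\,\E\big[|Y|^{\i s};\,\pm Y>0\big],$$
and the gamma function has no zeros.}
\end{rem}

The proof uses three lemmas. Put
$$
\DD:=\{(\lambda,z)\in\C^2:\ \Im z>0,\ \Im(z\bar\lambda)>0\}.
$$
The map $(\lambda,z)\mapsto(z/\lambda,z)$ is a homeomorphism of $\DD$ onto $\C_+^2$, so $\DD$ is connected. It contains the points $(\lambda,\i\theta)$ with $\lambda,\theta>0$. Inner products are linear in the first argument.

\begin{lemma}\label{resolvent}
Let $K\ge0$ be a self-adjoint operator and $F$ a bounded self-adjoint operator on $L^2(\pi)$. Then
\begin{equation}\label{G}
G(\lambda,z):=\big\langle(\lambda+K-zF)^{-1}1,\,1\big\rangle
\end{equation}
is well defined and holomorphic on $\DD$, and
$$|G(\lambda,z)|\le \frac{|z|}{\Im(z\bar\lambda)},\qquad \Im\big(zG(\lambda,z)\big)\ge0.$$
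\end{lemma}

\pf Let $A:=\lambda+K-zF$, a closed operator on the domain of $K$. For $u$ in this domain, $\bar zz\langle Fu,u\rangle$ is real, and so
\begin{equation}\label{num}
\Im\big(\bar z\langle Au,u\rangle\big)=-\Im(z\bar\lambda)\|u\|^2-(\Im z)\langle Ku,u\rangle\ \le\ -\Im(z\bar\lambda)\|u\|^2.
\end{equation}
Hence $|z|\,\|Au\|\ge\Im(z\bar\lambda)\|u\|$. The same bound holds for $A^*=\bar\lambda+K-\bar zF$, since $\langle A^*u,u\rangle=\overline{\langle Au,u\rangle}$. Therefore $A$ is invertible and $\|A^{-1}\|\le|z|/\Im(z\bar\lambda)$. The inverse is holomorphic in $(\lambda,z)$ by the Neumann series. For $u=A^{-1}1$ we have $G=\langle u,Au\rangle$. Thus $zG$ is the complex conjugate of $\bar z\langle Au,u\rangle$, and (\ref{num}) gives $\Im(zG)\ge0$. \qed

\begin{lemma}\label{approx}
Let $Z\in\LL_H$. There are pairs $(K_m,F_m)$, $m\ge1$, as in Lemma \ref{resolvent} whose functions (\ref{G}) satisfy
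\begin{equation}\label{Gm}
G_m(\lambda,\i\theta)\ \to\ \int_0^\infty\e^{-\lambda t}\,\E\e^{\i\theta t^HZ}\,\d t
=\frac1\lambda\,\E\exp\{\i\theta\lambda^{-H}\ee^HZ\}\qquad(\lambda,\theta>0).
\end{equation}
\end{lemma}

\pf Let $f_m:=f\1(|f|\le L_m)$, with $L_m$ chosen below, and let $F_m$ be multiplication by $mf_m/a(m)$.

In continuous time, take $K_m:=mK$ and choose $L_m$ so that
$$\P\Big(\int_0^{m^2}|f-f_m|(\xi_s)\,\d s>1\Big)\le \frac1m .$$
Put $S^m_t:=\int_0^tf_m(\xi_s)\d s$. Since $a(m)\to\infty$ and $a(mt)/a(m)\to t^H$, we have $S^m_{mt}/a(m)\tod t^HZ$ for each $t>0$. By the Feynman--Kac formula for bounded potentials,
$$\E\exp\{\i\theta S^m_{mt}/a(m)\}=\big\langle\e^{-t(K_m-\i\theta F_m)}1,1\big\rangle.$$
The Laplace transform in $t$ of the right-hand side is $G_m(\lambda,\i\theta)$. So (\ref{Gm}) follows by dominated convergence.

In discrete time, take $K_m:=m(I-P)$ and choose $L_m$ so that $\pi(|f|>L_m)\le m^{-3}$. Let $\ee_1,\ee_2,\dots$ be i.i.d.\ copies of $\ee$, independent of the chain, and put
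$$T_n:=\sum_{k=1}^nf(\xi_k)\ee_k,\qquad T^m_n:=\sum_{k=1}^nf_m(\xi_k)\ee_k.$$
Given the chain, $T_n-S_n$ has mean zero and variance $\sum_{k\le n}f(\xi_k)^2$. By (\ref{neg}), $T_n/a(n)\tod Z$. With probability at least $1-1/m$ we have $T_n^m=T_n$ for all $n\le m^2$. Hence $T^m_{\lceil mt\rceil}/a(m)\tod t^HZ$ for each $t>0$.

Let $\kappa:=1+\lambda/m$, and let $U$ be multiplication by $\big(1-\i\theta f_m/(\kappa a(m))\big)^{-1}$. Then $\|U\|\le1$ and
$$\lambda+K_m-\i\theta F_m=m\kappa\,(U^{-1}-\kappa^{-1}P).$$
Expanding the inverse, and using $\E\e^{\i x\ee}=(1-\i x)^{-1}$ and the Markov property, we get
$$
G_m(\lambda,\i\theta)=\frac1m\sum_{n\ge1}\kappa^{-n}\big\langle(UP)^{n-1}U1,1\big\rangle
=\int_0^\infty\kappa^{-\lceil mt\rceil}\,\E\exp\Big\{\frac{\i\theta\,T^m_{\lceil mt\rceil}}{\kappa\,a(m)}\Big\}\,\d t.
$$
Here $\kappa^{-\lceil mt\rceil}\to\e^{-\lambda t}$, and $\kappa^{-\lceil mt\rceil}\le\e^{-\lambda t/2}$ for large $m$. Dominated convergence gives (\ref{Gm}). \qed

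The third lemma is a form of Nevanlinna's representation.

\begin{lemma}\label{nev}
Let $k$ be holomorphic on $\C_+$, with $\Im(yk(y))\ge0$ and $k(\i\epsilon)\to1$ as $\epsilon\downarrow0$. Then $k(y)=\E(1-yB)^{-1}$ for some real random variable $B$. If, in addition, $k$ extends continuously to $(-\infty,0)$ with real values, then $B\ge0$ a.s.
\end{lemma}

\pf The function $\varphi(\zeta):=-k(-1/\zeta)/\zeta$ is holomorphic on $\C_+$ and has $\Im\varphi\ge0$. Also $-\i\eta\,\varphi(\i\eta)=k(\i/\eta)\to1$ as $\eta\to\infty$. Every function with these properties has the form $\varphi(\zeta)=\int(x-\zeta)^{-1}\mu(\d x)$ for a probability measure $\mu$ on $\R$ (Akhiezer, 1965, Ch.~3). Thus $k(y)=\int(1+xy)^{-1}\mu(\d x)$, and we let $-B$ have the law $\mu$. Under the additional assumption, $\varphi$ extends continuously to $(0,\infty)$ with real values. The Stieltjes inversion formula then gives $\mu((0,\infty))=0$. \qed

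\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{resolvent}, the functions $G_m$ of Lemma \ref{approx} are locally uniformly bounded on $\DD$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $G$ with
\begin{equation}\label{pos}
\Im\big(zG(\lambda,z)\big)\ge0\qquad\text{on }\DD.
\end{equation}
Define $g(w):=G(1,w)$ for $w\in\C_+$. By (\ref{Gm}), $g(\i\theta)=\E\e^{\i\theta\ee^HZ}$ for $\theta>0$. In view of (\ref{pos}), Lemma \ref{nev} applies and gives $g(w)=\E(1-wB)^{-1}$. Hence $\E\e^{\i\theta\ee^HZ}=\E(1-\i\theta B)^{-1}=\E\e^{\i\theta\ee B}$ for $\theta>0$, and by conjugation for all real $\theta$. This proves (\ref{fact}).

For $(\lambda,z)\in\DD$, write $\tau:=\arg z\in(0,\pi)$ and $\sigma:=\arg(z/\lambda)\in(0,\pi)$. Then $\arg\lambda=\tau-\sigma\in(-\pi,\pi)$, and
$$
\arg(z\lambda^{-H})=H\sigma+(1-H)\tau\ \in\ (0,\pi).
$$
So $\lambda^{-1}g(z\lambda^{-H})$ is holomorphic on $\DD$. By (\ref{Gm}), it agrees with $G$ at all points $(\lambda,\i\theta)$ with $\lambda,\theta>0$. The two functions therefore have the same Taylor series at $(1,\i)$. Since $\DD$ is connected,
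$$
G(\lambda,z)=\lambda^{-1}g(z\lambda^{-H})\qquad\text{on }\DD.
$$
Substituting $z=r\e^{\i\tau}$ and $\lambda=\e^{\i(\tau-\sigma)}$ in (\ref{pos}) gives (\ref{angle}) for $\sigma,\tau\in(0,\pi)$. The remaining values of $\sigma,\tau$ follow from the continuity of $g$ on $\C_+$. \qed

\section{Asymmetry of the limit law}

For $1/2\le H<1$, let $Z_H$ be the strictly $(1/H)$-stable variable with
\begin{equation}\label{ZH}
\E\e^{\i\theta Z_H}=\exp\{(\i\theta)^{1/H}\}=\exp\big\{-\theta^{1/H}\e^{-\i\pi(H-1/2)/H}\big\},\qquad\theta>0.
\end{equation}
Thus $Z_{1/2}\eqd\sqrt2N$, while for $H>1/2$ the L\'evy measure of $Z_H$ is carried by $(-\infty,0)$. We have $\P(Z_H>0)=H$, and the law of $Z_H$ given $Z_H>0$ is that of $M_H$ (Zolotarev, 1986).

\begin{thm}\label{asym}
Let $0<H<1$, $Z\in\LL_H$ and $\P(Z\ne0)>0$. Put $\rho:=\P(Z>0\,|\,Z\ne0)$.

\smallskip
\noindent (i) We have $H\ge1/2$ and
\begin{equation}\label{rho}
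1-H\ \le\ \rho\ \le\ H.
\end{equation}

\noindent (ii) The equality $\rho=H$ holds if and only if $Z\eqd V^HZ_H$ for some $V\ge0$. The equality $\rho=1-H$ holds if and only if $-Z$ has this form.

\smallskip
\noindent (iii) If $H=1/2$, then $Z\eqd\sqrt VN$ for some $V\ge0$.
\end{thm}

\begin{rem}{\rm
Reversibility cannot be omitted. Let $X$ be a two-sided fractional Brownian motion with $H<1/2$. Then $X(t)-X(t-1)$ is a function of the stationary Markov process that records the past increments of $X$. Its integral over $[0,t]$, divided by $t^H$, has a nonzero normal limit.}
\end{rem}

\noindent{\it Proof of Theorem \ref{asym}.} Let $B$ and $g$ be as in Theorem \ref{main}, and put $p_\pm:=\P(\pm Z>0)=\P(\pm B>0)$.

\smallskip
\noindent Proof of (i). Taking $(\sigma,\tau)=(0,\pi)$ and $(\sigma,\tau)=(\pi,0)$ in (\ref{angle}), we obtain
\begin{equation}\label{rays}
\Im g\big(r\e^{\i(1-H)\pi}\big)\ \ge\ 0\ \ge\ \Im g\big(r\e^{\i H\pi}\big),\qquad r>0.
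\end{equation}
For $0<\omega<\pi$ and real $b$,
$$
\int_0^\infty\Im\frac1{1-r\e^{\i\omega}b}\,\frac{\d r}r=\int_0^\infty\frac{b\sin\omega\ \d r}{1-2rb\cos\omega+r^2b^2}
=\begin{cases}\pi-\omega,&b>0,\\ 0,&b=0,\\-\omega,&b<0.\end{cases}
$$
For each $b$ the integrand has constant sign, so Fubini's theorem applies and gives
\begin{equation}\label{intray}
\int_0^\infty\Im g(r\e^{\i\omega})\,\frac{\d r}r=(\pi-\omega)p_+-\omega p_-.
\end{equation}
By (\ref{rays}) and (\ref{intray}),
$$Hp_+-(1-H)p_-\ \ge\ 0\ \ge\ (1-H)p_+-Hp_-.$$
Dividing by $p_++p_-$ gives (\ref{rho}), which in turn forces $H\ge1/2$.

\smallskip
\noindent Proof of (ii). Replacing $f$ by $-f$, we see that it is enough to consider $\rho=H$. The ``if'' part follows from $\P(Z_H>0)=H$.

Conversely, let $\rho=H$. Then the integral (\ref{intray}) vanishes for $\omega=H\pi$. Its integrand is continuous and nonpositive by (\ref{rays}), so $g$ is real on the ray $\arg w=H\pi$. Put
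$$k(y):=g(y^H),\qquad y\in\C_+.$$
Then $k$ extends continuously to $(-\infty,0)$ with real values. Inequality (\ref{angle}) with $\tau=0$ says that $\Im(yk(y))\ge0$. Since $|1-wB|\ge\sin(\arg w)$, dominated convergence gives $k(\i\epsilon)\to1$ as $\epsilon\downarrow0$. By Lemma \ref{nev}, there is $V\ge0$ such that
$$
g(w)=\E\big(1-w^{1/H}V\big)^{-1},\qquad0<\arg w<H\pi.
$$
Because $V\ge0$, this extends by continuity to $\arg w=H\pi$. As $H\ge1/2$, we may take $w=\i\theta$ with $\theta>0$. By (\ref{fact}) and (\ref{ZH}),
$$
\E\e^{\i\theta\ee^HZ}=g(\i\theta)=\E\big(1-(\i\theta)^{1/H}V\big)^{-1}=\E\exp\{(\i\theta)^{1/H}\ee V\}=\E\e^{\i\theta\ee^HV^HZ_H}.
$$
Remark \ref{cancel} now gives $Z\eqd V^HZ_H$.

\smallskip
\noindent Proof of (iii). For $H=1/2$, (\ref{rho}) forces $\rho=H$, and (ii) applies. \qed

All the extremal laws do occur. The chain used below is of the type considered by Doukhan et al.\ (1994) and Zhao et al.\ (2010).

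\begin{prop}\label{attain}
Let $1/2\le H<1$ and $V\ge0$. Then $\pm V^HZ_H\in\LL_H$.
\end{prop}

\pf The case $H=1/2$ is contained in Theorem \ref{real} below, whose proof is independent of this section. Let $H>1/2$ and $\alpha:=1/H\in(1,2)$. On $(0,1]$ consider
$$
P(x,\cdot):=(1-x)\delta_x+x\upsilon,\qquad\upsilon(\d x):=\alpha x^{\alpha-1}\d x,\qquad\pi(\d x):=(\alpha-1)x^{\alpha-2}\d x.
$$
Since $x\pi(\d x)$ is proportional to $\upsilon(\d x)$, the kernel is reversible with respect to $\pi$. Let $f(x):=x-(1-H)$, so that $\int f\d\pi=0$.

After its first jump, the chain visits states $x_1,x_2,\dots$ and stays there for times $\tau_1,\tau_2,\dots$. The pairs $(x_i,\tau_i)$ are i.i.d., with $x_i\sim\upsilon$ and $\P(\tau_i>k\,|\,x_i)=(1-x_i)^k$. The $i$th visit contributes
$$Y_i:=\tau_if(x_i)=\tau_ix_i-(1-H)\tau_i$$
to the sum. We have $\E\tau_i<\infty$ and $\E Y_i=\int f(x)x^{-1}\upsilon(\d x)=0$. Furthermore,
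$$\P(\tau_ix_i>u)\le\e^{1-u},\qquad \P(\tau_i>k)\sim\Gamma(1+\alpha)k^{-\alpha}.$$
So $Y_i$ is centered, its left tail is asymptotic to $Cu^{-\alpha}$, and its right tail is negligible. By the functional limit theorem for i.i.d.\ sums, $n^{-H}\sum_{i\le nt}Y_i$ converges in the Skorokhod topology to a stable L\'evy process whose value at $t=1$ is a positive multiple of $Z_H$.

The number $\nu_n$ of these visits completed by time $n$ satisfies $\nu_n/n\to1/\E\tau_1$ a.s. The difference $S_n-\sum_{i\le\nu_n}Y_i$ comes from the initial and the current visit. It is bounded in probability, because $f$ is bounded and the chain is stationary. The limit process has no fixed discontinuities, so $S_n/n^H\tod cZ_H$ with $c>0$.

Finally, adjoin to the chain an independent coordinate $V$ that is constant in time, and use the function $\pm c^{-1}V^Hf(x)$. The enlarged chain is stationary and reversible. Condition (\ref{neg}) holds with $a(n)=n^H$, since $f$ is bounded and $2H>1$. \qed

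The next corollary describes the shape of a general limit.

\begin{cor}\label{shape}
(i) Let $Z\in\LL_H$ and $\P(Z\ne0)>0$. On $\R\setminus\{0\}$ the law of $Z$ has a strictly positive, real analytic density. For some $C<\infty$ and all $x\ge1$,
\begin{equation}\label{tail}
\min\{\P(Z>x),\,\P(Z<-x)\}\ \ge\ \exp\{-Cx^{1/(1-H)}\}.
\end{equation}
The power $1/(1-H)$ cannot be lowered.

\smallskip
\noindent (ii) If $Z$ is not of the form $\sqrt VN$, then there is $H_0>1/2$ such that $Z\notin\LL_H$ for all $H<H_0$.
\end{cor}

\pf (i) By (\ref{fact}) and (\ref{ML}),
$$
\big|\E[|Z|^{\i s};\,\pm Z>0]\big|\le\Big|\frac{\Gamma(1+\i s)}{\Gamma(1+\i Hs)}\Big|=\Big(\frac{\sinh\pi Hs}{H\sinh\pi s}\Big)^{1/2}\le C\e^{-\pi(1-H)|s|/2}.
$$
So on each of the events $\{\pm Z>0\}$ the variable $\log|Z|$ has a real analytic density. By (\ref{rho}), there is $b>0$ with $\P(\pm B>b)>0$ for both signs. Positivity of the density then follows from that of $M_H$. The bound (\ref{tail}) follows from (\ref{ML}) and
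$$\P(\pm Z>x)\ge\P(\pm B>b)\,\P(M_H>x/b).$$
The right tail of $Z_H$ shows that the power is sharp.

(ii) Suppose that no such $H_0$ exists. Since $Z\not\equiv0$, Theorem \ref{asym} gives $H_j\downarrow1/2$ with $Z\in\LL_{H_j}$. Let $B_j$ and $g_j$ be as in Theorem \ref{main}. The variables $\ee B_j\eqd\ee^{H_j}Z$ are tight, hence so are the $B_j$. Along a subsequence, $B_j\tod B$, and $g_j\to g$ locally uniformly on $\C_+$, where $g(w)=\E(1-wB)^{-1}$. So (\ref{fact}) and (\ref{angle}) hold with $H=1/2$. The proof of Theorem \ref{asym} uses only these two relations. It gives $Z\eqd\sqrt VN$, a contradiction. \qed

\begin{cor}\label{stable}
Let $Z$ be nondegenerate and strictly $\alpha$-stable, $0<\alpha\le2$, and let $\rho:=\P(Z>0)$. If $0<\rho<1$, then the smallest $H$ with $Z\in\LL_H$ is $\max(\rho,1-\rho)$. If $\rho\in\{0,1\}$, then $Z\notin\LL_H$ for every $H<1$.
\end{cor}

\pf The lower bound on $H$ and the last claim follow from (\ref{rho}). For the rest we may assume $1/2\le\rho<1$. In Zolotarev's parametrization, $\alpha\rho\le1$ and
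$$\E\e^{\i\theta Z}=\exp\{-c\,\theta^\alpha\e^{-\i\pi\alpha(\rho-1/2)}\},\qquad\theta>0,$$
with $c>0$. Put $H:=\rho$, and let $V>0$ have Laplace transform $\E\e^{-uV}=\exp\{-cu^{\alpha H}\}$. This formula extends to $\operatorname{Re}u>0$. Taking $u=\theta^{1/H}\e^{-\i\pi(H-1/2)/H}$ and using (\ref{ZH}), we find $V^HZ_H\eqd Z$. Proposition \ref{attain} completes the proof. \qed

\begin{rem}{\rm
The Hermite laws of every order belong to $\LL_H$. Let $q\ge1$, $1/2<H<1$ and $D:=2(1-H)/q$. Let $\{X^j_k\}$, $j\ge1$, be independent stationary Gaussian AR(1) sequences with unit variance and coefficients $1-1/j$. Together they form a reversible Markov chain. Put $X_k:=\sum_jc_jX^j_k$, where $c_j^2$ is proportional to $j^{-1-D}$ and $\sum_jc_j^2=1$. Then $\E X_0X_k\sim Ck^{-D}$. By Dobrushin and Major (1979) and Taqqu (1979), the partial sums of the $q$th Hermite polynomial of $X_k$, divided by $n^H$, converge to the Hermite law of order $q$ and index $H$. Condition (\ref{neg}) holds because the summands are square integrable. Hence (\ref{fact}), (\ref{rho}) and Corollary \ref{shape}\,(i) apply to all these laws, including the Rosenblatt law.}
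\end{rem}

\section{Slowly varying variance}

We now show that at $H=1/2$ every variance mixture arises from an ergodic chain and a bounded function, at any prescribed rate. We add up independent sequences with AR(1) covariances whose coefficients approach one, as in the aggregation scheme of Robinson (1978) and Granger (1980). Bradley (2025) also superposes reversible chains on different time scales, to obtain non-normal limits along subsequences. To get convergence along the whole sequence, we multiply the components by slowly changing random amplitudes, arranged so that at any given time scale the dominant components are likely to share one amplitude.

\begin{thm}\label{real}
Let $V\ge0$ be a random variable, and let $\ell:[1,\infty)\to(0,\infty)$ be nondecreasing, slowly varying and unbounded. There exist a stationary, reversible, ergodic Markov chain and a bounded function $f$ with $\int f\d\pi=0$ such that
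\begin{equation}\label{mixlim}
S_n/\sqrt{n\ell(n)}\ \tod\ \sqrt VN.
\end{equation}
If $\E V\le1$, they can be chosen so that, in addition, $\var(S_n)\sim n\ell(n)$.
\end{thm}

\begin{cor}\label{zwv}
Consider stationary reversible chains and centered $f\in L^2(\pi)$ for which $\sigma_n^2/n$ is slowly varying and tends to infinity. The possible limits in distribution of $S_n/\sigma_n$ are exactly the laws $\sqrt VN$ with $V\ge0$ and $\E V\le1$. The same laws are obtained if the chain is required to be ergodic and $f$ bounded.
\end{cor}

\pf Condition (\ref{neg}) holds with $a(n)=\sigma_n$. By Theorem \ref{asym}\,(iii), any limit is of the form $\sqrt VN$, and $\E V\le1$ by Fatou's lemma. The converse is Theorem \ref{real}. \qed

\begin{rem}{\rm
The chain constructed below is mixing in the sense of ergodic theory. Thus, in the result of Longla et al.\ (2012) quoted in Sec.~1, irreducibility and aperiodicity cannot be replaced by this property. For example, the Laplace law of variance one is a possible limit of $S_n/\sigma_n$, whereas no asymmetric law is.}
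\end{rem}

\noindent{\it Proof of Theorem \ref{real}.} By a {\it refresh chain} with law $\mu$ and rate $p$ we mean the stationary chain with kernel $(1-p)\delta_x+p\mu$. At each step, independently with probability $p$, its state is replaced by a new sample from $\mu$. Such a chain is reversible.

\smallskip
\noindent Step 1: the components. For $j\ge0$, let $\{\zeta_j(k)\}$ be a refresh chain with the uniform law on $\{-1,1\}$ and rate $2^{-j}$. Its covariance at lag $k$ is $r_j^k$, where $r_j:=1-2^{-j}$. Put
$$
w_0:=\ell(1),\qquad w_j:=\ell(2^j)-\ell(2^{j-1})\quad(j\ge1),\qquad c_j^2:=\frac{w_j}{2^{j+1}-1}.
$$
Summing the covariances gives
$$\var\Big(c_j\sum_{k=1}^n\zeta_j(k)\Big)=nw_jq_j(n),\qquad q_j(n):=1-\frac{2r_j(1-r_j^n)}{n(1-r_j^2)}.$$
From this formula and the trivial bound $\var(\sum_{k\le n}\zeta_j(k))\le n^2$,
\begin{equation}\label{q}
0\le1-q_j(n)\le2^j/n,\qquad 0\le q_j(n)\le n2^{-j}.
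\end{equation}
By slow variation, $w_j/\ell(2^j)\to0$. Since $\ell\to\infty$, we can choose integers $0=s_0<s_1<\cdots$ such that, for all $i\ge1$,
\begin{equation}\label{s}
\ell(2^{s_i})\ge i^2\ell(2^{s_{i-1}}),\qquad w_j\le i^{-2}\ell(2^j)\quad\text{for all }j\ge s_i.
\end{equation}

\smallskip
\noindent Step 2: the amplitudes. Choose variables $V_m\in[0,m]$, $m\ge1$, with $V_m\tod V$. In general, take $V_m:=V\wedge m$. If $\E V\le1$, we arrange $\E V_m=1$ as follows. Let $V_1:=1$, and for $m\ge2$ replace $V\wedge m$ by $m$, independently, with probability
$$\frac{1-\E(V\wedge m)}{m-\E(V\wedge m)}\ \le\ \frac1m.$$
Let $D_m$ be independent of $V_m$ and uniform on $\{m^2,\dots,(m+1)^2-1\}$. Let $\{(V_m(k),D_m(k))\}$ be a refresh chain with the law of $(V_m,D_m)$ and rate
$$p_m:=m^{-1}2^{-s_{(m+2)^2}}.$$
All chains introduced in Steps 1 and 2 are taken independent, and $\xi_k$ is the collection of their states at time $k$.

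The chain $\{\xi_k\}$ is stationary and reversible. Any finite set of its coordinates is eventually refreshed, and functions of finitely many coordinates are dense in $L^2(\pi)$. Hence the chain is mixing, and in particular ergodic.

We define the following functions of the state. Put $W_0:=V_1$. For $i\ge1$ and $m:=\lfloor\sqrt i\rfloor$, put
$$
W_i:=V_m\,\1(i<D_m)+V_{m+1}\,\1(i\ge D_m).
$$
Then $W_i\tod V$ as $i\to\infty$. For $i\ge2$, we have
\begin{equation}\label{same}
W_{i-1}=W_i\qquad\text{unless }D_m=i.
\end{equation}
This is clear if $i>m^2$. If $i=m^2$, it follows from $W_{m^2-1}=V_m$.

For $s_i\le j<s_{i+1}$, set $U_j:=W_i$ and $u_j:=i+1$. Thus $0\le U_j\le u_j\le j+1$. Define
$$
f:=\sum_{j\ge0}c_j\sqrt{U_j}\,\zeta_j.
$$
Since $c_j^2\le2^{-j}\ell(2^j)$, the series converges uniformly. So $f$ is bounded and centered.

\smallskip
\noindent Step 3: the dominant components. For large $n$, let $J:=\lfloor\log_2n\rfloor$, define $i$ by $s_i\le J<s_{i+1}$, and put $m:=\lfloor\sqrt i\rfloor$ and $I_n:=\{j:s_{i-1}\le j\le J\}$. We claim that
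\begin{equation}\label{three}
\sum_{j\notin I_n}u_jw_jq_j(n)=o(\ell(n)),\qquad\sum_{j\in I_n}w_jq_j(n)\sim\ell(n),\qquad\sup_ju_jw_jq_j(n)=o(\ell(n)).
\end{equation}
By (\ref{s}), $u_jw_j=\epsilon_j\ell(2^j)$ with $\epsilon_j\to0$. For $j>J$, slow variation gives $\ell(2^j)\le C\ell(n)(2^j/n)^{1/2}$. Hence, by (\ref{q}) and (\ref{s}),
$$
\sum_{j>J}u_jw_jq_j(n)\le C\ell(n)\sum_{j>J}\epsilon_j(n2^{-j})^{1/2}=o(\ell(n)),\qquad
\sum_{j<s_{i-1}}u_jw_j\le i\,\ell(2^{s_{i-1}})\le\frac{\ell(n)}i.
$$
This is the first relation in (\ref{three}). The second follows from the first, from $\sum_{j\le J}w_j=\ell(2^J)\sim\ell(n)$, and from
$$
\sum_{j\le J}w_j(1-q_j(n))\le\ell(n)\sum_{j\le J}\epsilon_j2^j/n=o(\ell(n)).
$$
The third follows from the first and from $\max_{j\le J}\epsilon_j\ell(2^j)=o(\ell(n))$, which holds because $\epsilon_j\to0$ and $\ell\uparrow\infty$.

Let $\Omega_n$ be the event that none of the amplitude chains with indices $m-1,m,m+1$ is refreshed at times $2,\dots,n$. This event is independent of $\xi_1$. Since $n<2^{s_{i+1}}\le2^{s_{(m+1)^2}}$,
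$$
\P(\Omega_n^c)\le3np_{m-1}\le\frac3{m-1}\to0.
$$
On $\Omega_n$, each $U_j(k)$ with $j\in I_n$ is constant for $1\le k\le n$. If also $D_m(1)\ne i$, then by (\ref{same}) all these constants equal $W_i(1)$. Moreover, $\P(D_m(1)=i)=1/(2m+1)\to0$.

\smallskip
\noindent Step 4: the limit. Let $\mathcal A$ be the $\sigma$-field generated by the amplitude chains. We have
$$
\frac{S_n}{\sqrt{n\ell(n)}}=\sum_{j\ge0}X_{n,j},\qquad X_{n,j}:=\frac{c_j}{\sqrt{n\ell(n)}}\sum_{k=1}^n\sqrt{U_j(k)}\,\zeta_j(k).
$$
Given $\mathcal A$, the $X_{n,j}$ are independent and symmetric, with variances
\begin{equation}\label{R}
R_{n,j}:=\frac{c_j^2}{n\ell(n)}\sum_{k,l=1}^n\sqrt{U_j(k)U_j(l)}\;r_j^{|k-l|}\ \le\ \frac{u_jw_jq_j(n)}{\ell(n)}.
\end{equation}
Put $R_n:=\sum_jR_{n,j}$. By Step 3, $\sup_jR_{n,j}\to0$ uniformly, and with probability tending to one,
$$R_n=(1+o(1))W_i(1)+o(1),$$
where the error terms have deterministic bounds. Hence $R_n\tod V$.

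The products $\zeta_j(k)\zeta_j(k+1)$ are i.i.d.\ with mean $r_j$. Therefore
$$\E\,\zeta_j(k_1)\zeta_j(k_2)\zeta_j(k_3)\zeta_j(k_4)=r_j^{k_2-k_1}r_j^{k_4-k_3},\qquad k_1\le k_2\le k_3\le k_4.$$
This is one of the three nonnegative terms in the Gaussian formula for the fourth moment, so $\E[X_{n,j}^4\,|\,\mathcal A]\le3R_{n,j}^2$. By Taylor's formula and symmetry,
$$\big|\E[\e^{\i\theta X_{n,j}}|\mathcal A]-\e^{-\theta^2R_{n,j}/2}\big|\le\theta^4R_{n,j}^2/4.$$
Multiplying over $j$, we obtain
$$
\Big|\E\big[\e^{\i\theta S_n/\sqrt{n\ell(n)}}\,\big|\,\mathcal A\big]-\e^{-\theta^2R_n/2}\Big|\ \le\ \frac{\theta^4}4\,R_n\sup_jR_{n,j}\ \to_p\ 0.
$$
The left-hand side is bounded, and $\E\e^{-\theta^2R_n/2}\to\E\e^{-\theta^2V/2}$. This proves (\ref{mixlim}).

Finally, suppose $\E V\le1$, so that $\E U_j=1$ for all $j$. We have $\var(S_n)=n\ell(n)\E R_n$. By the Cauchy--Schwarz inequality, $\E\sqrt{U_j(k)U_j(l)}\le1$. For a lower bound on $\E R_n$ we keep only $j\in I_n$ and the event $\Omega_n$, which is independent of $U_j(1)$. Thus (\ref{R}) gives
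$$
\P(\Omega_n)\sum_{j\in I_n}\frac{w_jq_j(n)}{\ell(n)}\ \le\ \E R_n\ \le\ \sum_{j\ge0}\frac{w_jq_j(n)}{\ell(n)}.
$$
Both sides tend to one by (\ref{three}), so $\var(S_n)\sim n\ell(n)$. \qed

\section*{References}
\small
\begin{description}
\itemsep -.04cm

\item{\sc Akhiezer, N.I.} (1965). {\em The Classical Moment Problem.} Oliver and Boyd, Edinburgh.

\item{\sc Avellaneda, M. and Majda, A.J.} (1991). An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows. {\em Comm. Math. Phys.} {\bf 138}, 339--391.

\item{\sc Bradley, R.C.} (2025). On the central limit question for strictly stationary, reversible Markov chains. Preprint, arXiv:2508.12951.

\item{\sc Brown, A., Rosenthal, J.S. and Zhou, Q.} (2026). Markov chain CLTs: resolving open problems. Preprint, arXiv:2609.07819.

\item{\sc Deligiannidis, G., Peligrad, M. and Utev, S.} (2015). Asymptotic variance of stationary reversible and normal Markov processes. {\em Electron. J. Probab.} {\bf 20}, 1--26.

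\item{\sc Dobrushin, R.L. and Major, P.} (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. {\em Z. Wahrsch. verw. Geb.} {\bf 50}, 27--52.

\item{\sc Doukhan, P., Massart, P. and Rio, E.} (1994). The functional central limit theorem for strongly mixing processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 30}, 63--82.

\item{\sc Granger, C.W.J.} (1980). Long memory relationships and the aggregation of dynamic models. {\em J. Econometrics} {\bf 14}, 227--238.

\item{\sc Ibragimov, I.A. and Linnik, Yu.V.} (1971). {\em Independent and Stationary Sequences of Random Variables.} Wolters-Noordhoff, Groningen.

\item{\sc Keilson, J.} (1979). {\em Markov Chain Models: Rarity and Exponentiality.} Springer, New York.

\item{\sc Kipnis, C. and Varadhan, S.R.S.} (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\em Comm. Math. Phys.} {\bf 104}, 1--19.

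\item{\sc Kwa\'snicki, M.} (2019). Fluctuation theory for L\'evy processes with completely monotone jumps. {\em Electron. J. Probab.} {\bf 24}, no.~40.

\item{\sc Longla, M., Peligrad, C. and Peligrad, M.} (2012). On the functional central limit theorem for reversible Markov chains with nonlinear growth of the variance. {\em J. Appl. Probab.} {\bf 49}, 1091--1105.

\item{\sc Peligrad, M. and Utev, S.} (2022). On the invariance principle for reversible Markov chains. Preprint, arXiv:2207.13758.

\item{\sc Robinson, P.M.} (1978). Statistical inference for a random coefficient autoregressive model. {\em Scand. J. Statist.} {\bf 5}, 163--168.

\item{\sc Rogers, L.C.G.} (1983). Wiener--Hopf factorization of diffusions and L\'evy processes. {\em Proc. London Math. Soc.} {\bf 47}, 177--191.

\item{\sc Taqqu, M.S.} (1979). Convergence of integrated processes of arbitrary Hermite rank. {\em Z. Wahrsch. verw. Geb.} {\bf 50}, 53--83.

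\item{\sc Zhao, O., Woodroofe, M. and Voln\'y, D.} (2010). A central limit theorem for reversible processes with nonlinear growth of variance. {\em J. Appl. Probab.} {\bf 47}, 1195--1202.

\item{\sc Zolotarev, V.M.} (1986). {\em One-dimensional Stable Distributions.} Amer. Math. Soc., Providence.

\end{description}

\end{document}
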